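\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{On large solutions to the Darcy electroconvection system\\ in a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A charged fluid layer in a porous medium, crossed by a magnetic field of strength $B$, obeys Darcy's law coupled with the conservation of charge. The charge density $q$ solves an active scalar equation with critical dissipation. Its drift is the surface quasi-geostrophic (SQG) velocity plus a correction, which comes from an elliptic problem having $q$ as a coefficient. Global regularity is known for large data when $B=0$. For strong fields it is known only for solutions that are small in $L^\infty$. Here we remove this smallness condition. More precisely, every periodic datum in $H^s$, $s>1$, gives rise to a unique global smooth solution once $B$ exceeds an explicit threshold. The threshold is exponential in $\|q_0\|_{L^\infty}^2$ and logarithmic in a H\"older norm of $q_0$. For data that are merely bounded we construct solutions which are smooth after the time $e^{-B}$. The same argument covers weak fields. For the remaining bounded range of $B$ we prove only eventual regularity. Finally, we estimate the distance between the large solutions and the inviscid SQG flow as $B\to\infty$.
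\end{abstract}

\section{Introduction}

Electroconvection is the motion of a fluid under the forces acting on the charges it carries (see \cite{CEIV} and its references). Take a thin charged layer which moves through a porous medium and is crossed by a constant magnetic field of strength $B$. Let $q$ be the surface charge density, $u$ the velocity, $j$ the current and $E$ the electric field. With friction and conductivity equal to one, the conservation of charge and the laws of Ohm and Darcy give the model of Abdo, Constantin, Ignatova and Lin \cite{ACIL},
\begin{equation}\label{phys}
\begin{cases}
\partial_t q+\nabla\cdot j=0\\
j=E-Bu^\perp+qu,\qquad E=-Rq\\
u+\nabla p=qE-Bj^\perp\\
\nabla\cdot u=0
\end{cases}
\end{equation}
in $\T^2\times(0,\infty)$. Here $\Lambda=(-\Delta)^{1/2}$, $R=\nabla\Lambda^{-1}$ and $u^\perp=(-u_2,u_1)$. Let $\PP$ be the Leray projector and put
\[
\beta=\frac{B}{1+B^2},\qquad a=\frac1{(1+B^2)^2},\qquad b=B+\beta .
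\]
From now on we measure time in units of $1+B^2$. Then \eqref{phys} becomes (see Remark \ref{r:red})
\begin{equation}\label{sys}
\begin{cases}
\partial_t q+v\cdot\nabla q+\Lambda q=0\\
v=b\,R^\perp q+a\,\PP(qG)\\
G+\beta\,(\PP(qG))^\perp=-Rq ,
\end{cases}
\end{equation}
with the initial condition $q(0)=q_0$. Up to a constant factor, $G$ is the electric field seen by the moving fluid.

The case $B=0$ was studied by Abdo and Ignatova \cite{AI}. They obtained global weak solutions, and global regular solutions for small data in critical Besov spaces. Global regularity for large periodic data, still with $B=0$, has recently been proved in \cite{GR} by a modulus of continuity argument. With a magnetic field, the Navier--Stokes version of the model is globally well posed \cite{AGL}, but much less is known about \eqref{phys}. It is shown in \cite{ACIL} that bounded data give global weak solutions. It is also shown there that, for strong enough fields, solutions which are small in $L^\infty$ are globally smooth and obey SQG equations in the limit $B\to\infty$. To our knowledge, global regularity without smallness has not been established for any $B\neq0$.

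There are two obstacles. Let $M$ be the amplitude of $q$. When $B=0$, the field $G=-Rq$ belongs to $BMO$, and the drift is supercritical by a logarithm. When $B\ne0$, the field solves an elliptic equation whose coefficients are only bounded. On the scale $r$ it can then grow like $r^{-\kappa}$, with $\kappa$ of order $\beta M$, so the drift is supercritical by a power (see Remark \ref{r:mathieu}). The second obstacle concerns large $B$. If we drop the term $a\PP(qG)$, we find the critical SQG equation with coupling constant $b$, which is globally regular \cite{KNV,CV,CoVi}. However, the known bounds on its solutions grow exponentially in $bM$ (see \cite{Choi}), while $a$ is only polynomially small. Hence a stability argument around SQG is of no help.

In this paper we remove the smallness condition from the strong field theorem of \cite{ACIL}. Our starting point is an idea used by Della Porta and Grasselli \cite{DG} for the nonlocal Cahn--Hilliard--Hele--Shaw system (see also \cite{FGG}). Up to a gradient, the nonlocal Korteweg force is the product of the bounded concentration and a field which involves no derivative of it. Darcy's law then bounds the velocity in every $L^p$, and makes it a Lipschitz function of the concentration in $L^2$. The term $qG$ in \eqref{sys} has the same form, and $G$ is curl free. We use this in two ways. The $L^p$ estimate, with its dependence on $p$, controls $G$ up to exponents of order $1/(\beta M)$. Moreover, since gradients are invisible to $\PP$, we may replace $qG$ by $(q-q(x))G$ at any point $x$ we choose. At a point where a modulus of continuity is about to be broken, the new force is controlled by the dissipation.

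The rest is a count of scales. For large $B$, the dissipation removes an amount of oscillation of order $1/B$ on each dyadic scale, so about $BM$ scales are needed. Across these scales $G$ is amplified by $\exp(C\kappa BM)=\exp(CM^2)$. This factor does not depend on $B$, and the coefficient $a$ absorbs it.

Several tools are borrowed. Moduli of continuity were introduced in this context by Kiselev, Nazarov and Volberg \cite{KNV}. Time dependent moduli, and the bound of velocity increments by the dissipation, are due to Kiselev \cite{K}. The integral condition \eqref{crit} below is modelled on the one in \cite{DKSV}. Choosing $p$ according to the scale goes back to Yudovich \cite{Y}, and the $L^p$ perturbation argument to Meyers \cite{Me}. The step from H\"older continuity to smoothness is in the spirit of \cite{CW}. For supercritical SQG, a range of regular parameters depending on the size of the datum was found in \cite{CZV}.

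We do not prove global regularity for all data and all $B$ at once. For a given large datum, a bounded interval of field strengths is left out. In that interval we only obtain smoothness after a finite time.

Section \ref{s:main} contains the setting and the statements. The equation for $G$ is studied in Section \ref{s:field}, and the basic H\"older estimate is proved in Section \ref{s:holder}. Existence and regularity follow in Section \ref{s:exist}, and uniqueness in Section \ref{s:uniq}. Section \ref{s:limit} treats the limit $B\to\infty$.

\section{Functional setting and main results}\label{s:main}

\subsection{Notation}
Functions on $\T^2=\R^2/(2\pi\mathbb{Z})^2$ are identified with periodic functions on $\R^2$. The torus carries the normalized measure. We write $\|\cdot\|_p$ for the norm of $L^p$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the scalar product of $L^2$. We set
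\[
[f]_\alpha=\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^\alpha}.
\]
Charge densities always have zero mean. A function is called \emph{smooth} on a time interval $I$ if it belongs to $C^1(I;H^n)$ for every $n$.

The operator $\PP$ is the orthogonal projection onto the divergence free fields, and
\[
\mathcal G=\{G\in L^2(\T^2;\R^2):\ \PP G^\perp=G^\perp\}.
\]
Fields in $\mathcal G$ are curl free. By the Calder\'on--Zygmund theorem \cite{St}, there is $C_0\ge1$ such that
\begin{equation}\label{CZ}
\|\PP f\|_p\le C_0p\|f\|_p,\qquad \|Rf\|_p\le C_0p\|f\|_p,\qquad 2\le p<\infty .
\end{equation}
We also recall that, for regular periodic $f$,
\begin{equation}\label{Lam}
\Lambda f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\R^2}\frac{f(x)-f(x+z)}{|z|^3}\,dz .
\end{equation}
The letters $c$ and $C$ denote positive absolute constants. The letter $N$ denotes constants which may depend on $B$, on the data and on the exponents involved, but never on the regularization parameter $\eps$.

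\subsection{Assumptions}
In the following list, $K=K(\alpha)$ is a large constant which depends only on $\alpha$. It is fixed in Lemma \ref{l:ranges}.
\begin{enumerate}
\item[(H0)] $B>0$, and $q_0\in L^\infty(\T^2)$ has zero mean. We set $M=\max\{1,\|q_0\|_\infty\}$.
\item[(H1)] $q_0\in H^s\cap C^\alpha$ for some $s>1$ and $\alpha\in(0,\frac12]$. We set $Z=\max\{e,[q_0]_\alpha\}$.
\item[(H2)] (Strong field.) $B\ge\max\{e^{KM^2},\log Z\}$.
\item[(H3)] (Weak field.) $B\log Z\le e^{-KM^2}$.
\end{enumerate}

\begin{remark}\rm
Every $q_0\in H^s$, $s>1$, satisfies (H1) for a suitable $\alpha$. One of (H2) and (H3) then holds for all $B$ outside a compact subset of $(0,\infty)$. Negative values of $B$ reduce to positive ones by a reflection. If the mean flow is prescribed to be zero, so that $\PP$ also removes constants, all proofs remain the same.
\end{remark}

\begin{remark}\label{r:red}\rm
To pass from \eqref{phys} to \eqref{sys}, set $F=E-Bu^\perp$ and $G=(1+B^2)F$. Darcy's law reads $u=\PP(qF)-BF^\perp$, and $F^\perp=Bu-R^\perp q$. Hence
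\[
u=a\,\PP(qG)+\beta R^\perp q .
\]
Inserting this in the definition of $G$ gives the third equation of \eqref{sys}. Its divergence is $\nabla\cdot G=\Lambda q-\beta G^\perp\cdot\nabla q$. Since $j=F+qu$, we obtain
\[
(1+B^2)\nabla\cdot j=\Lambda q+(u+BR^\perp q)\cdot\nabla q ,
\]
and $v=u+BR^\perp q$.
\end{remark}

\subsection{Statement of the results}
By Lemma \ref{l:L2} below, each bounded $q$ determines $G=G[q]$ and $v=v[q]$ in $L^2$.

\begin{definition}\rm
Assume (H0). A weak solution to \eqref{sys} is a weakly continuous function $q:[0,\infty)\to L^2$ with $q(0)=q_0$ and
\[
q\in L^\infty(\T^2\times(0,\infty))\cap L^2(0,\infty;H^{1/2}),\qquad \partial_tq\in L^2_{loc}([0,\infty);H^{-1}),
\]
which satisfies
\begin{align}
&\langle\partial_tq,\psi\rangle+(\Lambda^{1/2}q,\Lambda^{1/2}\psi)=(q\,v[q],\nabla\psi),\quad\forall\psi\in H^1,\ \text{a.e. in }(0,\infty),\label{weak}\\
&\|q(t)\|^2+2\int_0^t\|\Lambda^{1/2}q\|^2\le\|q_0\|^2,\quad\forall t\ge0.\label{energy}
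\end{align}
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:main}
Assume (H0), (H1) and either (H2) or (H3). Then \eqref{sys} has a weak solution
\[
q\in C([0,\infty);H^s)\cap L^2(0,\infty;H^{s+1/2})
\]
which is smooth on $(0,\infty)$ and decays exponentially in every $H^n$. It is the only weak solution with datum $q_0$. Under (H2) we also have
\begin{equation}\label{hbound}
\sup_{t\ge0}\,[q(t)]_\alpha\le Z\,e^{CBM}.
\end{equation}
\end{theorem}

The strong field case is the main point. The weak field case comes from the same proof, and extends the theorem of \cite{GR} to an explicit range of positive $B$. For bounded data we have the next result.

\begin{theorem}\label{t:rough}
Assume (H0). Then \eqref{sys} has a weak solution with the following properties.
\begin{enumerate}
\item[(i)] Whatever the value of $B$, it is smooth for $t\ge C(1+\log M)$.
\item[(ii)] If $B\ge e^{KM^2}$, with $K=K(1/2)$, it is smooth for $t\ge e^{-B}$.
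\end{enumerate}
\end{theorem}

The uniqueness in Theorem \ref{t:main} comes from a stability estimate valid for all $B$.

\begin{proposition}\label{p:stab}
Let $q_1$, $q_2$ be weak solutions. Suppose that $q_2\in L^\infty(0,T;C^\alpha)\cap L^2(0,T;H^{3/2})$ for some $\alpha\in(0,\frac12]$. Then, for $t\in[0,T]$,
\[
\|q_1(t)-q_2(t)\|^2+\int_0^t\|v[q_1]-v[q_2]\|^2\le N\|q_1(0)-q_2(0)\|^2 .
\]
\end{proposition}

\noindent\textbf{The limit $B\to\infty$.} For a fixed regular datum, (H2) holds for all large $B$. The SQG limit discovered in \cite{ACIL} can therefore be stated for global smooth solutions of any size.

\begin{corollary}\label{c:limit}
Let $\vartheta\in C([0,T];H^3)$ have zero mean and solve $\partial_t\vartheta+R^\perp\vartheta\cdot\nabla\vartheta=0$. For large $B$, let $q_B$ be the solution given by Theorem \ref{t:main} with datum $\vartheta(0)$. Then
\[
\sup_{0\le t\le T}\|q_B(t/b)-\vartheta(t)\|\le C_{\vartheta,T}\,B^{-1},
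\]
where $C_{\vartheta,T}$ does not depend on $B$.
\end{corollary}

\section{Estimates for the field}\label{s:field}

In this section and the next one, $M$ is any positive upper bound for $\|q\|_\infty$. For $q\in L^\infty$ we set $T_qG=(\PP(qG))^\perp$, so the field equation is
\begin{equation}\label{field}
(I+\beta T_q)G=-Rq .
\end{equation}

\begin{lemma}\label{l:L2}
Equation \eqref{field} has a unique solution in $L^2$. It belongs to $\mathcal G$, and $\|G\|\le\|q\|$. If $\|q_1\|_\infty\le M$ and $q_2\in L^\infty$, then
\begin{equation}\label{lip}
\|v[q_1]-v[q_2]\|\le N\big(\|q_1-q_2\|+\|(q_1-q_2)G[q_2]\|\big),
\end{equation}
where $N$ depends only on $B$ and $M$.
\end{lemma}

\pf Both $Rq$ and the range of $T_q$ lie in $\mathcal G$, so every solution does. For $G\in\mathcal G$ we have
\[
(T_qG,G)=-(\PP(qG),G^\perp)=-(qG,G^\perp)=0 .
\]
By the Lax--Milgram lemma, $I+\beta T_q$ is invertible on $\mathcal G$, and its inverse has norm at most one. Now let $\theta=q_1-q_2$ and $G_i=G[q_i]$. From
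\[
(I+\beta T_{q_1})(G_1-G_2)=-R\theta-\beta T_\theta G_2
\]
we get $\|G_1-G_2\|\le\|\theta\|+\beta\|\theta G_2\|$. Since $q_1G_1-q_2G_2=q_1(G_1-G_2)+\theta G_2$, estimate \eqref{lip} follows. \qed

Fix $\alpha\in(0,\frac12]$, and suppose that
\begin{equation}\label{kappa}
\kappa:=8C_0\beta M\le\alpha/2 .
\end{equation}
For $0<r\le1$ we define
\[
L(r)=\Big(\frac2\alpha+\log\frac1r\Big)r^{-\kappa},\qquad W(r)=b+aML(r),
\]
and we extend both functions as constants to $r\ge1$. The function $r^{\alpha/2}(2/\alpha+\log(1/r))$ is nondecreasing on $(0,1]$. Hence
\begin{equation}\label{mono}
L,\ W\ \text{ are nonincreasing},\qquad r^\alpha L(r),\ r^\alpha W(r)\ \text{ are nondecreasing}.
\end{equation}
The next lemma says that $ML(r)$ bounds the field on the scale $r$, up to a negligible tail.

\begin{lemma}\label{l:tail}
Let $\|q\|_\infty\le M$ and assume \eqref{kappa}. Set $\lambda(r)=2e^4C_0ML(r)$. Then
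\[
\int_{\T^2}\big(|G|-\lambda(r)\big)_+\le\lambda(r)\,r^4,\qquad 0<r\le1 .
\]
\end{lemma}

\pf Take $p=\min\{4/\kappa,\ 2/\alpha+\log(1/r)\}\ge4$. By \eqref{CZ}, the norm of $\beta T_q$ on $L^p$ is at most $C_0p\beta M\le1/2$. The Neumann series and the uniqueness in Lemma \ref{l:L2} give $\|G\|_p\le2C_0pM$. Also $r^{-4/p}\le e^4r^{-\kappa}$. Thus $\|G\|_p\le\lambda(r)r^{4/p}$, and
\[
\int_{\T^2}(|G|-\lambda(r))_+\le\lambda(r)^{1-p}\|G\|_p^p\le\lambda(r)r^4 .
\]
\qed

\begin{remark}\label{r:mathieu}\rm
The power $r^{-\kappa}$ reflects a real feature of the elliptic operator. In polar coordinates, take $q=M\sin2\varphi$. Then $\chi=r^\nu f(\varphi)$ solves $\nabla\cdot(\nabla\chi+\beta q\nabla^\perp\chi)=0$ exactly when $f''+(\nu^2+2\beta M\nu\cos2\varphi)f=0$. For small $\beta M$, this Mathieu equation has a $2\pi$-periodic solution with $\nu=1-\beta M/2+O(\beta^2M^2)$. We will not use this example.
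\end{remark}

For the higher estimates we use the inhomogeneous Littlewood--Paley blocks $\Delta_j$, $j\ge-1$ (see \cite[Ch.~2]{BCD}). We put $S_j=\sum_{i<j}\Delta_i$ and $\tilde\Delta_j=\sum_{|i-j|\le3}\Delta_i$. We use on $H^\sigma$ the norm $\big(\sum_j4^{j\sigma}\|\Delta_jf\|^2\big)^{1/2}$. The following standard bounds hold for $\sigma>0$:
\begin{gather}
\|\nabla S_jf\|_\infty+2^j\|f-S_jf\|_\infty\le N2^{j(1-\alpha)}\|f\|_{C^\alpha},\label{lp1}\\
\|[\Delta_j,S_{j-3}f]g\|\le N2^{-j\alpha}[f]_\alpha\|\tilde\Delta_jg\|,\qquad
\sum_j4^{j\sigma}\|f-S_{j-3}f\|^2\le N\|f\|_{H^\sigma}^2,\label{lp2}\\
\|fg\|_{H^\sigma}\le N\big(\|f\|_\infty\|g\|_{H^\sigma}+\|g\|_\infty\|f\|_{H^\sigma}\big).\label{lp3}
\end{gather}

\begin{lemma}\label{l:reg}
Let $q\in C^\alpha$ and $\sigma>0$. Then
\[
\|G\|_{C^\alpha}+\|v\|_{C^\alpha}\le N,\qquad \|G\|_{H^\sigma}+\|v\|_{H^\sigma}\le N\|q\|_{H^\sigma},
\]
where $N$ depends only on $B$, $\alpha$, $\sigma$ and a bound for $\|q\|_{C^\alpha}$.
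\end{lemma}

\pf On $\R^2$ we can write $G=\nabla\chi$. The divergence of \eqref{field} is
\[
\nabla\cdot(\nabla\chi+\beta q\nabla^\perp\chi)=-\nabla\cdot Rq .
\]
This equation is uniformly elliptic, and its coefficients and $Rq$ are of class $C^\alpha$. The interior Schauder estimate for weak solutions \cite[Sect.~8.11]{GT} and the bound $\|G\|\le\|q\|$ give $\|G\|_{C^\alpha}\le N$.

Next, apply $\Delta_j$ to \eqref{field} and test with $\Delta_jG$. We find
\[
\|\Delta_jG\|^2=-(R\Delta_jq,\Delta_jG)+\beta\,(\Delta_j(qG),\Delta_jG^\perp).
\]
We split
\[
\Delta_j(qG)=S_{j-3}q\,\Delta_jG+[\Delta_j,S_{j-3}q]G+\Delta_j\big((q-S_{j-3}q)G\big).
\]
The first term is pointwise orthogonal to $\Delta_jG^\perp$. Therefore
\[
\|\Delta_jG\|\le\|\Delta_jq\|+N\big(2^{-j\alpha}\|\tilde\Delta_jG\|+\|q-S_{j-3}q\|\big).
\]
By \eqref{lp2}, $\|G\|_{H^\sigma}\le N(\|q\|_{H^\sigma}+\|G\|_{H^{(\sigma-\alpha)_+}})$. Finitely many iterations, starting from $\|G\|\le\|q\|$, prove the Sobolev bound for $G$. The bounds for $v$ follow from \eqref{lp3}, because $R$ and $\PP$ are bounded on $C^\alpha$ and on $H^\sigma$. \qed

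\section{H\"older estimates for a regularized system}\label{s:holder}

For $0<\eps\le1$ we consider
\begin{equation}\label{reg}
\partial_tq+v_\eps\cdot\nabla q+\Lambda q=\eps\Delta q,\qquad v_\eps=e^{\eps^2\Delta}v[q],
\end{equation}
with a $C^\infty$ datum of zero mean. By \eqref{lip}, the map $q\mapsto v_\eps$ is locally Lipschitz from $L^\infty$ to every $C^n$. So \eqref{reg} is a semilinear parabolic equation, and it has a local smooth solution, whose mean stays zero.

At a maximum point $x$ of $q$, we restrict the integral in \eqref{Lam} to one period cell and use the zero mean. This gives $\Lambda q(x)\ge c\,q(x)$. Minimum points are treated in the same way. Together with the $L^2$ energy identity, this yields
\begin{equation}\label{maxp}
\|q(t)\|_\infty\le e^{-ct}\|q(0)\|_\infty,\qquad\|q(t)\|\le e^{-t}\|q(0)\| .
\end{equation}
In particular $v_\eps$ stays bounded in every $C^n$, and the solution is global and smooth. It also satisfies \eqref{energy}.

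\subsection{The drift at a contact point}
We assume \eqref{kappa}. A positive function $\omega\in C^1(0,\infty)$ will be called a \emph{profile} if
\[
0\le r\omega'(r)\le\tfrac12\omega(r)\quad\text{for all }r>0,\qquad\omega(1)\ge2M .
\]
For a profile, $\omega$ is nondecreasing and $\omega(r)/\sqrt r$ is nonincreasing. Given $\tau>0$, we write $\langle h\rangle=(|h|^2+\tau^2)^{1/2}$. Note that $\langle h+z\rangle\le\langle h\rangle+|z|$ and $\langle2h\rangle\le2\langle h\rangle$.

\begin{lemma}\label{l:contact}
Let $q\in C^\infty(\T^2)$ with $\|q\|_\infty\le M$, and let $\omega$ be a profile. Suppose that
\begin{equation}\label{obey}
q(x')-q(y')\le\omega(\langle x'-y'\rangle),\qquad\forall x',y'\in\R^2,
\end{equation}
with equality at a pair $(x,y)$ such that $\xi:=\langle x-y\rangle\le1$. Set $D=\Lambda q(x)-\Lambda q(y)$. Then
\begin{equation}\label{key}
D\ge\frac{\omega(\xi)}{64\,\xi},\qquad|v_\eps(x)-v_\eps(y)|\le C_1\,\xi\,W(\xi)\,D ,
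\end{equation}
where $C_1$ is an absolute constant.
\end{lemma}

\pf \textit{Step 1: the dissipation.} Put $h=x-y$ and
\[
d_1(z)=q(x)-q(x+z),\qquad d_2(z)=q(y+z)-q(y),\qquad m=d_1+d_2 .
\]
By \eqref{obey} and \eqref{Lam},
\[
m(z)=\omega(\xi)-\big(q(x+z)-q(y+z)\big)\ge0,\qquad D=\frac1{2\pi}\int_{\R^2}\frac{m(z)}{|z|^3}\,dz .
\]
Moreover,
\[
m(z)+m(z+h)=2\omega(\xi)-\big(q(x+z+h)-q(y+z)\big)\ge2\omega(\xi)-\omega(2\xi)\ge\tfrac12\omega(\xi).
\]
Integrating over $|z|\le\xi$, we get $\int_{|z|\le2\xi}m\ge\pi\xi^2\omega(\xi)/4$. The first inequality in \eqref{key} follows.

The function $m$ also controls $d_1$ and $d_2$ separately. Let $\gamma(r)=\omega(\xi+r)-\omega(\xi)$. Applying \eqref{obey} to the pairs $(x+z,y)$ and $(x,y+z)$ gives $d_i(z)\ge-\gamma(|z|)$ for $i=1,2$. Hence
\begin{equation}\label{dsum}
|d_1(z)|+|d_2(z)|\le m(z)+4\gamma(|z|),\qquad
\gamma(r)\le\omega(\xi)\min\Big\{\frac r\xi,\sqrt{\frac r\xi}\Big\}.
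\end{equation}

\smallskip\noindent\textit{Step 2: removing a gradient.} Consider a Fourier multiplier on $\R^2$ whose symbol is homogeneous of degree zero and smooth away from the origin. Let $k_\rho$ be the kernel of its composition with $e^{\rho^2\Delta}$. Then
\[
|\nabla^nk_\rho(z)|\le C(\rho+|z|)^{-2-n},\qquad n=1,2 .
\]
Indeed, by scaling we may take $\rho=1$. The frequencies of size $2^j$, $j\in\mathbb Z$, then contribute at most $C2^{j(2+n)}e^{-c4^j}(1+2^j|z|)^{-10}$, and we sum over $j$. These kernels are integrable, so they also act on periodic functions.

Set $V(\cdot,\rho)=e^{\rho^2\Delta}v$, so that $\partial_\rho V=2\rho\Delta V$. Since $G$ is curl free, $\PP G$ is a constant vector. Thus, for every $\ell\in\R$,
\[
v=bR^\perp(q-\ell)+a\,\PP\big((q-\ell)G\big)+\text{constant}.
\]
With $g=b+a|G|$, it follows that
\begin{equation}\label{gradV}
|\nabla V(x',\rho)|+|\partial_\rho V(x',\rho)|\le C\int_{\R^2}\frac{|q(z')-\ell|\,g(z')}{(\rho+|z'-x'|)^3}\,dz' .
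\end{equation}
Let $\rho_*=\max\{\eps,\xi\}$. We join $(x,\eps)$ to $(y,\eps)$ by three segments, passing through $(x,\rho_*)$ and $(y,\rho_*)$. We use \eqref{gradV} with $\ell=q(x)$ on the first two segments, and with $\ell=q(y)$ on the third. On the second one, $\rho_*+|z'-x'|\ge\frac12(\xi+|z'-x|)$. Both $\int_0^\xi(\rho+r)^{-3}d\rho$ and $\xi(\xi+r)^{-3}$ are bounded by
\[
\Gamma(r):=\frac{\xi}{r^2(r+\xi)} .
\]
We conclude that
\begin{equation}\label{vinc}
|v_\eps(x)-v_\eps(y)|\le C\int_{\R^2}\Gamma(|z|)\big(|d_1(z)|\,g(x+z)+|d_2(z)|\,g(y+z)\big)\,dz .
\end{equation}

\smallskip\noindent\textit{Step 3: the size of the field.} We use $\Gamma(r)\le\xi r^{-3}$, $|d_i|\le2M$ and $\|G\|_1\le M$. By periodicity, the region $|z|\ge1$ contributes to \eqref{vinc} at most $C\xi M(b+aM)\le C\xi MW(\xi)$.

Let $r_j=2^{-j}$, $j\ge1$. On the annulus $r_j\le|z|<2r_j$, property \eqref{mono} gives
\[
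g(x+z)\le CW(|z|)+a\big(|G(x+z)|-\lambda(r_j)\big)_+ ,
\]
and the same holds with $y$ in place of $x$. By Lemma \ref{l:tail} and \eqref{mono}, the positive parts contribute at most
\[
C\xi Ma\sum_{j\ge1}r_j\lambda(r_j)\le C\xi M\,aML(1)\sum_{j\ge1}r_j^{1/2}\le C\xi MW(\xi).
\]
Since $2\xi M\le\xi\omega(1)\le\omega(\xi)$, we deduce from \eqref{vinc} and \eqref{dsum} that
\[
|v_\eps(x)-v_\eps(y)|\le C\int_{\R^2}\Gamma(|z|)W(|z|)\big(m(z)+\gamma(|z|)\big)\,dz+CW(\xi)\omega(\xi).
\]
By \eqref{mono}, $W(r)\le W(\xi)\max\{1,\sqrt{\xi/r}\}$. Hence $\Gamma(r)W(r)\le\xi W(\xi)r^{-3}$, and the term with $m$ is at most $C\xi W(\xi)D$. By \eqref{dsum}, the term with $\gamma$ is at most
\[
CW(\xi)\omega(\xi)\Big(\int_0^\xi\frac{dr}{\sqrt{\xi r}}+\int_\xi^\infty\frac{\sqrt\xi}{r^{3/2}}\,dr\Big)\le CW(\xi)\omega(\xi).
\]
Finally, $\omega(\xi)\le64\xi D$ by Step 1. \qed

\subsection{A criterion for H\"older continuity}
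We fix the absolute constant $c_0=(2C_1+64)^{-1}$.

\begin{proposition}\label{p:holder}
Assume \eqref{kappa}, and suppose that
\begin{equation}\label{crit}
c_0\int_\delta^{r_0}\frac{dr}{r\,W(r)}\ge2M
\end{equation}
for some $0<\delta<r_0\le1$. Let $q$ solve \eqref{reg} with $\|q(0)\|_\infty\le M$. Then
\begin{equation}\label{hol}
[q(t)]_\alpha\le\frac{c_0}{\alpha\,\delta^\alpha W(\delta)}
\end{equation}
for all $t\ge r_0/c_0$. If also $[q(0)]_\alpha\le2Mr_0^{-\alpha}$, then \eqref{hol} holds for all $t\ge0$.
\end{proposition}

\pf Let $\Pi(r)=r^\alpha W(r)$, which is nondecreasing, and define
\[
\omega(r)=c_0\int_0^r\frac{\rho^{\alpha-1}}{\Pi(\max\{\rho,\delta\})}\,d\rho .
\]
The monotonicity of $\Pi$ and \eqref{crit} give
\begin{equation}\label{om}
r\omega'(r)\le\alpha\omega(r),\quad rW(r)\omega'(r)\le c_0,\quad\omega(r)\le\frac{c_0r^\alpha}{\alpha\Pi(\delta)},\quad\omega(r_0)\ge2M .
\end{equation}
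In particular $\omega$ is a profile, and $\omega(r)\ge2M\min\{1,(r/r_0)^\alpha\}$. Put $\tau_0=r_0$ for the first assertion and $\tau_0=0$ for the second. In both cases,
\[
q(x,0)-q(y,0)\le\omega\big((|x-y|^2+\tau_0^2)^{1/2}\big),\qquad x\ne y .
\]
Fix $\eta\in(0,1)$ and set
\[
\tilde\omega=(1+\eta)\omega,\qquad\tau(t)=\eta+(\tau_0-c_0t)_+,\qquad\xi=(|x-y|^2+\tau(t)^2)^{1/2}.
\]
We claim that $q(x,t)-q(y,t)<\tilde\omega(\xi)$ for all $x$, $y$ and $t$. This is true at $t=0$. By \eqref{maxp}, it is also true whenever $\xi\ge1$. If the claim fails, periodicity and compactness give a first time $t_1>0$ and a pair $(x,y)$ where equality holds, with $\xi<1$. Lemma \ref{l:contact} applies there with the profile $\tilde\omega$. In particular, $\tilde\omega'(\xi)\le\tilde\omega(\xi)/(2\xi)\le32D$.

At this contact point we have
\[
\nabla q(x)=\nabla q(y)=\tilde\omega'(\xi)\,\frac{x-y}{\xi},\qquad\Delta q(x)-\Delta q(y)\le0 .
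\]
The last inequality holds because $z\mapsto q(x+z)-q(y+z)$ is maximal at $z=0$. The left time derivative of $q(x,t)-q(y,t)-\tilde\omega(\xi)$ at $t_1$ is nonnegative. On the other hand, by \eqref{reg}, \eqref{key} and \eqref{om}, it is at most
\[
\tilde\omega'(\xi)\,|v_\eps(x)-v_\eps(y)|-D+c_0\tilde\omega'(\xi)\le(2c_0C_1-1+32c_0)D<0 .
\]
This contradiction proves the claim. Letting $\eta\to0$, we obtain $|q(x,t)-q(y,t)|\le\omega(|x-y|)$ for $t\ge\tau_0/c_0$. Now \eqref{hol} follows from \eqref{om}. \qed

It remains to find the ranges in which the criterion is met.

\begin{lemma}\label{l:ranges}
For each $\alpha\in(0,\frac12]$ there is $K=K(\alpha)$ such that \eqref{kappa} and \eqref{crit} hold in the following cases.
\begin{enumerate}
\item[(a)] $M\ge1$, $Z\ge e$, $r_0=Z^{-1/\alpha}$, and (H2) holds. Here $\delta=r_0e^{-6BM/c_0}$.
\item[(b)] $M\ge1$, $Z\ge e$, $r_0=Z^{-1/\alpha}$, and (H3) holds.
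\item[(c)] $\alpha=\frac12$, $r_0=1$, $M=M_*:=\min\{1/(16C_0),\,c_0/6\}$, and $B>0$ is arbitrary.
\end{enumerate}
\end{lemma}

\pf We use the bounds $B\le b\le2B$, $a\le\min\{1,B^{-4}\}$ and $\beta\le\min\{\frac12,B,B^{-1}\}$.

(a) Let $k=1/\alpha+6/c_0$, and take $K\ge16C_0k$. Since $B\ge e^{KM^2}\ge KM$, we have $\kappa\le8C_0M/B\le\alpha/2$. Since $\log Z\le B$, we have $\log(1/\delta)\le kBM$. Therefore $\delta^{-\kappa}\le e^{8C_0kM^2}$, and
\[
aML(\delta)\le3kM^2B^{-3}e^{8C_0kM^2}\le B^{-3}e^{KM^2}\le B .
\]
Thus $W\le3B$ on $[\delta,r_0]$. The left side of \eqref{crit} is at least $c_0\log(r_0/\delta)/(3B)=2M$.

(b) Let $l(r)=2/\alpha+\log(1/r)$, so that $l(r_0)\le3\alpha^{-1}\log Z$. Define $\delta$ by $l(\delta)=l(r_0)e^{8M^2/c_0}$. If $K$ is large enough, then
\[
\kappa\,l(\delta)\le24C_0\alpha^{-1}Me^{(8/c_0-K)M^2}\le1 .
\]
This gives both \eqref{kappa} and $\delta^{-\kappa}\le e$. On $[\delta,r_0]$ we then have $W\le2+eMl\le4Ml$. The left side of \eqref{crit} is at least
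\[
\frac{c_0}{4M}\log\frac{l(\delta)}{l(r_0)}=2M .
\]

(c) We have $\kappa\le4C_0M_*\le1/4$. Take $\delta=e^{-(1+B)}$. Since $\beta(1+B)\le2$, we get $\kappa\log(1/\delta)\le16C_0M_*\le1$. On $[\delta,1]$ this gives $W\le2B+eM_*(5+B)\le3(1+B)$. The left side of \eqref{crit} is at least $c_0/3\ge2M_*$. \qed

\section{Existence and regularity}\label{s:exist}

From now on $M$ is the number defined in (H0). Let $q^\eps$ be the solution of \eqref{reg} with datum $e^{\eps^2\Delta}q_0$. The $L^\infty$, $C^\alpha$ and $H^s$ norms of this datum do not exceed those of $q_0$.

\subsection*{Construction of a weak solution}
By \eqref{maxp} and \eqref{energy}, the family $q^\eps$ is bounded in $L^\infty(\T^2\times(0,\infty))$ and in $L^2(0,\infty;H^{1/2})$. By Lemma \ref{l:L2}, $\partial_tq^\eps$ is bounded in $L^\infty(0,\infty;H^{-2})$. The Aubin--Lions--Simon lemma gives a sequence $\eps\to0$ along which $q^\eps\to q$ almost everywhere, in $L^2(0,T;L^2)$ and in $C([0,T];H^{-1})$, for every $T$.

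We apply \eqref{lip} with $q_1=q^\eps$ and $q_2=q$. Dominated convergence shows that $v[q^\eps]\to v[q]$ in $L^2(0,T;L^2)$. We can therefore pass to the limit in \eqref{reg}, and we obtain \eqref{weak}. Inequality \eqref{energy} follows by lower semicontinuity. So $q$ is a weak solution, and it satisfies \eqref{maxp}.

\subsection*{From H\"older continuity to smoothness}

\begin{lemma}\label{l:boot}
Suppose that $[q^\eps(t)]_\alpha\le N$ for all $t\ge t_0$. Then, for every $\sigma>0$ and $t\ge t_0$,
\begin{equation}\label{Hs}
\frac{d}{dt}\|q^\eps\|_{H^\sigma}^2+c\|q^\eps\|_{H^{\sigma+1/2}}^2\le N\|q^\eps\|^2 .
\end{equation}
Moreover, $q$ is smooth on $(t_0,\infty)$ and decays exponentially in every $H^n$.
\end{lemma}

\pf We omit the superscript $\eps$ in the proof of \eqref{Hs}. The bounds of Lemma \ref{l:reg} also hold for $v_\eps$. Let $w_j=v_\eps-S_{j-3}v_\eps$. Both $w_j$ and $S_{j-3}v_\eps$ are divergence free, and
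\begin{align*}
\Delta_j(v_\eps\cdot\nabla q)={}&S_{j-3}v_\eps\cdot\nabla\Delta_jq+[\Delta_j,S_{j-3}v_\eps]\cdot\nabla q\\
&+\Delta_j(w_j\cdot\nabla S_jq)+\Delta_j\nabla\cdot\big(w_j(q-S_jq)\big).
\end{align*}
The first term is orthogonal to $\Delta_jq$. By \eqref{lp1} and \eqref{lp2}, the $L^2$ norm of the others is at most $N2^{j(1-\alpha)}(\|\tilde\Delta_jq\|+\|w_j\|)$. Since $q$ has zero mean, we get
\[
\frac12\frac d{dt}\|\Delta_jq\|^2+c\,2^j\|\Delta_jq\|^2\le N2^{j(1-\alpha)}\big(\|\tilde\Delta_jq\|+\|w_j\|\big)\|\Delta_jq\| .
\]
Multiply by $4^{j\sigma}$ and sum over $j$. By \eqref{lp2} and Lemma \ref{l:reg}, the right side is bounded by $N\|q\|^2_{H^{\sigma+(1-\alpha)/2}}$. Interpolation between $L^2$ and $H^{\sigma+1/2}$ gives \eqref{Hs}.

Let $y=\|q^\eps\|_{H^n}^2$. By interpolation and \eqref{maxp}, estimate \eqref{Hs} implies
\[
y'+N^{-1}y^{1+1/(2n)}\le N .
\]
Hence $y(t)\le N(1+(t-t_0)^{-2n})$, and this bound passes to the limit $q$. The equation and Lemma \ref{l:reg} show that $q$ is locally Lipschitz on $(t_0,\infty)$ with values in every $H^n$. By \eqref{lip} and interpolation, $v[q]$ is continuous with values in every $H^n$. So $q$ is smooth on $(t_0,\infty)$. Exponential decay follows by interpolating the bound in $H^{2n}$ with \eqref{maxp}. \qed

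\subsection*{Proof of Theorem \ref{t:main}: existence}
Let $r_0=Z^{-1/\alpha}$. Then $[q^\eps(0)]_\alpha\le Z\le2Mr_0^{-\alpha}$. By parts (a) and (b) of Lemma \ref{l:ranges} and by Proposition \ref{p:holder}, estimate \eqref{hol} holds for all $t\ge0$, uniformly in $\eps$. Under (H2) we have $W\ge B\ge1/\alpha$ and $\delta^{-\alpha}\le Ze^{3BM/c_0}$. This proves \eqref{hbound}.

Lemma \ref{l:boot} with $t_0=0$ gives smoothness and decay. Integrating \eqref{Hs} with $\sigma=s$ and using \eqref{maxp}, we find $q\in L^2(0,\infty;H^{s+1/2})$. By Lemma \ref{l:reg} and \eqref{lp3}, the product $q\,v[q]$ lies in the same space. Thus $\partial_tq\in L^2(0,\infty;H^{s-1/2})$, and so $q\in C([0,\infty);H^s)$. Uniqueness is proved in Section \ref{s:uniq}. \qed

\subsection*{Proof of Theorem \ref{t:rough}}
We take $\alpha=1/2$. By \eqref{maxp}, $\|q^\eps(t_1)\|_\infty\le M_*$ at the time $t_1=c^{-1}\log(M/M_*)$. We restart \eqref{reg} at $t_1$. Lemma \ref{l:ranges}(c) and Proposition \ref{p:holder} give a uniform H\"older bound for $t\ge t_1+1/c_0$. Lemma \ref{l:boot} then proves (i).

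For (ii) we use Lemma \ref{l:ranges}(a) with the number $Z=e^B$, so that $r_0=e^{-2B}$. The first part of Proposition \ref{p:holder} gives a uniform H\"older bound for $t\ge e^{-2B}/c_0$. This time is smaller than $e^{-B}$, because $B\ge K>1/c_0$. We conclude again by Lemma \ref{l:boot}. \qed

\section{Stability and uniqueness}\label{s:uniq}

\subsection*{Proof of Proposition \ref{p:stab}}
Let $\theta=q_1-q_2$ and $v_i=v[q_i]$. By Lemma \ref{l:reg}, $G[q_2]$ and $v_2$ are bounded on $\T^2\times(0,T)$. As in \cite{DG}, boundedness makes the velocity Lipschitz in $L^2$: from \eqref{lip} we get
\begin{equation}\label{vl}
\|v_1-v_2\|\le N\|\theta\| .
\end{equation}
We also have $q_2\in L^2(0,T;H^1)\cap H^1(0,T;L^2)$. So $q_2$ can be used as a test function in \eqref{weak} for $q_1$, and
\[
\frac d{dt}(q_1,q_2)+2(\Lambda^{1/2}q_1,\Lambda^{1/2}q_2)=\big((v_1-v_2)\cdot\nabla q_2,q_1\big)=\big((v_1-v_2)\cdot\nabla q_2,\theta\big).
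\]
Combining this identity with \eqref{energy} for both solutions, we obtain
\[
\|\theta(t)\|^2+2\int_0^t\|\Lambda^{1/2}\theta\|^2\le\|\theta(0)\|^2+2\int_0^t\|v_1-v_2\|\,\|\nabla q_2\|_4\|\theta\|_4 .
\]
By \eqref{vl} and the embedding $H^{1/2}\subset L^4$, the last term is at most
\[
\int_0^t\Big(\|\Lambda^{1/2}\theta\|^2+N\|q_2\|_{H^{3/2}}^2\|\theta\|^2\Big).
\]
Gronwall's lemma and \eqref{vl} give the result. \qed

The solution constructed under the assumptions of Theorem \ref{t:main} has the regularity required of $q_2$, since $s>1$. It therefore coincides with every weak solution having the same datum. This completes the proof of Theorem \ref{t:main}.

\section{Convergence of solutions as $B\to\infty$}\label{s:limit}

\subsection*{Proof of Corollary \ref{c:limit}}
Set $Q(t)=q_B(t/b)$ and $w=\PP(Q\,G[Q])$. Then
\[
\partial_tQ+\Big(R^\perp Q+\frac abw\Big)\cdot\nabla Q+\frac1b\Lambda Q=0 ,
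\]
and $\|w\|\le M^2$ by Lemma \ref{l:L2} and \eqref{maxp}. The difference $\theta=Q-\vartheta$ satisfies
\[
\frac12\frac d{dt}\|\theta\|^2+\frac1b\|\Lambda^{1/2}\theta\|^2=-\Big(\big(R^\perp\theta+\tfrac abw\big)\cdot\nabla\vartheta,\theta\Big)-\frac1b(\Lambda\vartheta,\theta).
\]
Since $a\le1$ and $b\ge B$, the right side is at most
\[
\|\nabla\vartheta\|_\infty\|\theta\|^2+B^{-1}\big(M^2\|\nabla\vartheta\|_\infty+\|\Lambda\vartheta\|\big)\|\theta\| .
\]
As $\theta(0)=0$, the estimate follows from Gronwall's lemma. \qed

\end{document}
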